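\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=1.9cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{oss}[equation]{Remark}

\title{Band generators and the Hurwitz stabilizer\\of an arbitrary Coxeter system}
\author{Claude}
\date{Autonomous unpublished manuscript}

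\begin{document}

\maketitle

\begin{abstract}
Let $(W,S)$ be a Coxeter system with Coxeter matrix $(m_{ij})$, and list $S$ as $s_1,\dots,s_n$ in any order. The Hurwitz action of the braid group on the reduced reflection words of $s_1\cdots s_n$ is known to be transitive. We determine its stabilizer in all cases: the braids that fix $(s_1,\dots,s_n)$ form the subgroup generated by the powers $\sigma_{ij}^{m_{ij}}$ of the band generators. It follows that every noncrossing partition poset is the quotient of the poset of noncrossing loops in a punctured disk by an explicit finitely generated group of twists, and that every Coxeter system is well-stabilized in the sense of Resteghini. We also obtain the stabilizer of the braid group action on the complete exceptional sequences of any finite-dimensional hereditary algebra.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(W,S)$ be a Coxeter system with $S=\{s_1,\dots,s_n\}$, set of reflections $T$ and Coxeter element $h=s_1\cdots s_n$. The dual approach to Coxeter and Artin groups is built on the set $\Red_T(h)$ of shortest words for $h$ in the alphabet $T$. The braid group $\Br_n$ acts on this set by Hurwitz moves, and the action is transitive \cite{Bes03,IS10,BDSW14}. Hence $\Red_T(h)\cong\Br_n/H$, where $H$ is the stabilizer of $(s_1,\dots,s_n)$, and to describe the action completely one has to find $H$.

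The importance of $H$ for the comparison of standard and dual Artin groups was shown by Resteghini \cite{Res24}. His criterion \cite[Theorem 3.13]{Res24} has two hypotheses, and both can be phrased in terms of $H$. The first is that $H$ also fixes the tuple of generators of the Artin group. The second is that $H$ is transitive on the noncrossing loops that represent a given element of $W$; it was recently established, in an equivalent form, by Wegener \cite{Weg26}. Neither hypothesis says what $H$ is, or even that it is finitely generated.

To our knowledge, $H$ has only been understood in special cases. It is trivial for universal Coxeter groups \cite{Bes06}. Catanese and Wajnryb computed it in type $A$ \cite{CW91}, and further computations of this kind are due to D\"orner \cite{Dor93} and L\"onne \cite{Lon04}. Resteghini proved that it splits as a direct product when $W$ is a free product and the generators of the first factor are listed first \cite[Theorem 5.4]{Res24}. When all labels are at least $4$, O'Brien showed that the subgroup $G$ defined below accounts for all coincidences between the reflections represented by noncrossing loops \cite{OBr26}. He reports that an unpublished preprint of Kluitmann from 1991 has a version of this for labels at least $3$.

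\subsection{Main results}
For $i<j$, let $m_{ij}$ be the order of $s_is_j$, and consider the \emph{band generator} of Birman, Ko and Lee \cite{BKL98}:
\[\sigma_{ij}:=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}.\]
If the $n$ punctures are the vertices of a convex polygon, this is the half twist along the chord from the $i$-th to the $j$-th. We put
\[G:=\left\langle\,\sigma_{ij}^{m_{ij}}\;\middle|\;i<j,\ m_{ij}\neq\infty\,\right\rangle\subseteq\Br_n.\]

\vspace{8pt}
\noindent\textbf{Theorem \ref{thm-main}.} For every Coxeter system of finite rank and every ordering of its simple reflections, $H=G$.
\vspace{8pt}

Let $F_n$ be the fundamental group of the punctured disk, with standard generators $f_1,\dots,f_n$ and boundary loop $g$. Its noncrossing loops form a poset $[1,g]_R$ \cite{Bes06}, which the morphism $\pi:f_i\mapsto s_i$ maps onto the noncrossing partition poset $[1,h]_T$ \cite{Res24}. We obtain a planar model for $[1,h]_T$ that can be read directly from the Coxeter matrix.

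\vspace{8pt}
\noindent\textbf{Theorem \ref{thm-model}.} Two elements, or two chains, of $[1,g]_R$ have the same image in $W$ if and only if they lie in the same $G$-orbit. In particular, $[1,h]_T\cong[1,g]_R/G$.

\vspace{8pt}
\noindent\textbf{Theorem \ref{thm-universal}.} If elements $g_1,\dots,g_n$ of a group satisfy the braid relations of $(W,S)$, then $H$ fixes $(g_1,\dots,g_n)$. In particular, $(W,(s_1,\dots,s_n))$ is always well-stabilized.
\vspace{8pt}

We also determine all relations between Hurwitz moves on $\Red_T(h)$ (Corollary \ref{cor-relations}), and the stabilizer of the transitive action of Crawley-Boevey and Ringel on complete exceptional sequences (Corollary \ref{cor-exceptional}). Read in the opposite direction, Theorem \ref{thm-main} gives information on the subgroups of $\Br_n$ generated by proper powers of distinct band generators: they are separable, have solvable membership problem, and have finite index exactly when the exponents define a finite Coxeter group (Corollary \ref{cor-subgroups}).

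\subsection{Techniques used}
The proof is an induction on the rank. It is made possible by Wegener's theorem that each $u\in[1,h]_T$ is a Coxeter element of a reflection subgroup, with respect to its canonical generators. Following \cite{Res24}, we let $H$ act on $[1,g]_R$, where the stabilizer of a proper nontrivial element is a product of two Hurwitz stabilizers of smaller rank.

For $n\geq4$ we use the lengths of the canonical generators to define an $H$-invariant weight on $[1,g]_R$, and we push paths down until they only meet lifts of subwords of $s_1\cdots s_n$. The downward directions are governed by two refinements $\sqsubseteq$ and $\ll$ of the absolute order. For finite $W$, these relations and their behavior under complementation were studied by Biane and Josuat-Verg\`es \cite{BJV19}. The use of the Bruhat order to control Hurwitz moves goes back to \cite{BDSW14}.

Rank three needs a different argument, based on the reflections read along the periodic word $\cdots s_1s_2s_3s_1s_2s_3\cdots$. There we borrow the notion of a helix from the theory of exceptional bundles \cite{GR87}, and a connectivity argument from Bowditch's work on Markoff triples \cite{Bow98}.

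\subsection{Structure of this paper}
Section \ref{sect-bg} fixes the notation and states the results that we quote. In Section \ref{sect-local} we attach a subgroup of $H$ to each noncrossing loop. Section \ref{sect-rel} develops the relations $\sqsubseteq$ and $\ll$ for arbitrary Coxeter groups. Section \ref{sect-three} proves the main theorem in rank three. Section \ref{sect-main} carries out the induction and gives the applications.

\section{Background}
\label{sect-bg}
\subsection{Coxeter groups and reflection subgroups}
We refer to \cite{Hum90} for standard facts. We write $\ell$ for the length with respect to $S$, and $\supp(w)\subseteq S$ for the set of letters in any reduced $S$-word for $w$. The invariant form of the geometric representation is normalized so that $(\beta,\beta)=2$ for each root $\beta$.

If $t\in T$ has positive root $\beta$, then $\ell(wt)<\ell(w)$ if and only if $w\beta$ is negative. In this case $t$ is a (right) \emph{inversion} of $w$, it lies in $\langle\supp(w)\rangle$, and $wt$ is obtained by deleting one letter from any reduced $S$-word for $w$. The \emph{reflection sequence} of a word $a_1a_2a_3\cdots$ in $S$ is $a_1,\ a_1a_2a_1,\ a_1a_2a_3a_2a_1,\dots$. If the word is reduced, these reflections are distinct, and those that lie in a standard parabolic subgroup $\langle J\rangle$ form, in the order in which they appear, the reflection sequence of a reduced word in $J$.

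By \cite{Dye90}, a subgroup $W'$ generated by reflections has a set $S'$ of \emph{canonical generators}. The pair $(W',S')$ is a Coxeter system with set of reflections $W'\cap T$, and the inversions of $w\in W'$ in this system are its inversions in $W$ that belong to $W'$. So the canonical generators of a reflection subgroup of $W'$ can be computed in $W'$ or in $W$, and every Bruhat relation of $(W',S')$ holds in $(W,S)$. The subword property then gives the following.

\begin{lemma}
\label{lemma-dyer}
If $s\in S'$ occurs in a reduced $S'$-word for $w\in W'$, then $\supp(s)\subseteq\supp(w)$, and $\ell(s)<\ell(w)$ unless $s=w$.
\end{lemma}

\subsection{The Hurwitz action}
The braid group $\Br_k$, with standard generators $\sigma_1,\dots,\sigma_{k-1}$, acts on $k$-tuples of elements of any group by
\[\sigma_i\cdot(g_1,\dots,g_k)=(g_1,\dots,g_{i-1},\,g_ig_{i+1}g_i^{-1},\,g_i,\,g_{i+2},\dots,g_k).\]
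This \emph{Hurwitz action} commutes with group morphisms. It preserves the product of the entries and the subgroup they generate. For $m\geq1$, the braid $\sigma_1^m$ fixes $(a,b)$ if and only if $aba\cdots=bab\cdots$, with $m$ factors on each side. For involutions, this means $(ab)^m=1$.

The braid $(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}$ moves $g_j$ to position $i+1$ and leaves $g_i$ in position $i$. Therefore:

\begin{lemma}
\label{lemma-easy}
The braid $\sigma_{ij}^m$ fixes $(g_1,\dots,g_n)$ if and only if $g_i$ and $g_j$ satisfy the braid relation of length $m$. In particular, $G\subseteq H$.
\end{lemma}

\subsection{The noncrossing partition poset}
For $u\in W$, let $\rk(u)$ be the least length of a $T$-word for $u$, and let $\Red_T(u)$ be the set of $T$-words for $u$ of that length. From now on, a \emph{reduced word for} $u$ means an element of $\Red_T(u)$, unless another alphabet is named. We write $u\leq v$ if $\rk(u)+\rk(u^{-1}v)=\rk(v)$. The \emph{noncrossing partition poset} is the interval $[1,h]_T$, and $\rk(h)=n$. Hurwitz moves bring any subword of a reduced word for $v$ to the front, so its product is $\leq v$. The \emph{complement} $u^\perp:=u^{-1}h$ defines an anti-automorphism of $[1,h]_T$.

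\begin{teo}[{\cite[Main Theorem]{Weg26}}]
\label{thm-wegener}
Let $u\in[1,h]_T$, let $W_u$ be the subgroup generated by the reflections $t\leq u$, and let $S_u$ be its set of canonical generators. Then $|S_u|=\rk(u)$, the element $u$ is the product of the elements of $S_u$ in some order, and the Hurwitz action on $\Red_T(u)$ is transitive.
\end{teo}

Thus $[1,u]_T$ is the noncrossing partition poset of $(W_u,S_u)$, and whatever we prove about $h$ can be applied to $u$. A reduced word for $u$ whose entries are the elements of $S_u$ is called \emph{simple}. For $I\subseteq S_u$, the \emph{face} $u_I$ is the product of the subword with letters in $I$. It does not depend on the simple word, since two such words differ by commutations, and its set of canonical generators is $I$. The faces $h_J$ of $h$ are called \emph{standard}.

\subsection{The free group}
Let $F_n$ be free on $f_1,\dots,f_n$, let $g=f_1\cdots f_n$, and let $R$ be the set of conjugates of the $f_i$. We define $\rk$, $\Red_R$, $\leq$ and $x^\perp:=x^{-1}g$ as above, with $R$ in place of $T$. The elements of $\Red_R(g)$ will be called \emph{bases}. Bessis identifies $[1,g]_R$ with the poset of noncrossing loops in a disk with $n$ punctures, but we only need the following algebraic facts.

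\begin{teo}[\cite{Bes06}]
\label{thm-bessis}
For each $x\in[1,g]_R$, the Hurwitz action on $\Red_R(x)$ is free and transitive. If $m_{ij}=\infty$ for all $i<j$, then $H$ is trivial.
\end{teo}

The morphism $\pi:F_n\to W$ sends bases to reduced words for $h$. So it maps $[1,g]_R$ to $[1,h]_T$, preserving order and rank. We call a reduced word for $x\in[1,g]_R$ \emph{simple} if its image is simple, and we call $x$ \emph{standard} if $\pi(x)$ is standard.

For $\tau\in\Br_n$, let $x\mapsto\tau\star x$ be the automorphism of $F_n$ that sends $(f_1,\dots,f_n)$ to $\tau^{-1}\cdot(f_1,\dots,f_n)$. This is Artin's action, with the conventions of \cite[Section 4.2]{Res24}. It fixes $g$ and preserves $R$ and the poset $[1,g]_R$. By Theorem \ref{thm-bessis}, it is free and transitive on bases. On elements of $F_n$, braids will always act through $\star$.

A braid $\tau$ lies in $H$ if and only if $\pi(\tau\star x)=\pi(x)$ for all $x\in F_n$. Since each basis generates $F_n$, if two bases have the same image in $W$, then the braid carrying one to the other lies in $H$.

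\section{Subgroups attached to noncrossing loops}
\label{sect-local}
For $x\in[1,g]_R$, let $\Br[x]$ be the group of braids that fix every element of rank one below $x^\perp$, and let $H[x]:=H\cap\Br[x]$. One can think of these braids as being supported inside the loop $x$. By Theorem \ref{thm-bessis}, a braid lies in $\Br[x]$ as soon as it fixes the entries of one reduced word for $x^\perp$. Clearly $H[g]=H$, the group $H[x]$ fixes $x$, and $y\leq x$ implies $H[y]\subseteq H[x]$. As $x^{\perp\perp}=g^{-1}xg$ and all braids fix $g$, the group $\Br[x^\perp]$ consists of the braids that fix every element of rank one below $x$.

The first lemma is a form of the lifting properties in \cite[Section 4]{Res24}.

\begin{lemma}
\label{lemma-lift}
Let $x\in[1,g]_R$.
\begin{enumerate}
\item Every reduced word for $\pi(x)$ is the image of a reduced word for $x$.
\item If $x\leq z\leq g$ and $\pi(x)\leq v\leq\pi(z)$, then $v=\pi(y)$ for some $y$ with $x\leq y\leq z$.
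\item Two chains in $[1,x]_R$ with the same image lie in the same $H[x]$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Red_R(x)\to\Red_T(\pi(x))$ is equivariant and its target is a single Hurwitz orbit, which gives 1. For 2, apply 1 to $x^{-1}z$ and a reduced word that begins with a word for $\pi(x)^{-1}v$.

For 3, we may assume that both chains start at $1$ and end at $x$. Choose a reduced word for each quotient of consecutive terms of their common image, and lift these words along both chains. We get two reduced words for $x$ with the same image. Appending one reduced word for $x^\perp$ to both gives two bases, and the braid that carries the first to the second lies in $H[x]$.
\end{proof}

\begin{lemma}
\label{lemma-local}
Let $x\in[1,g]_R$ have rank $k$.
\begin{enumerate}
\item The stabilizer of $x$ in $H$ is $H[x]\,H[x^\perp]$. If $k=1$, it is $H[x^\perp]=H[gx^{-1}]$.
\item For $i<j$, the group $H[f_if_j]$ is generated by $\sigma_{ij}^{m_{ij}}$, and is trivial if $m_{ij}=\infty$.
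\item Suppose that Theorem \ref{thm-main} holds in rank $k$. If $(r_1,\dots,r_k)$ is a simple word for $x$, then $H[x]$ is generated by the groups $H[r_ar_b]$ with $a<b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $H[x]$ and $H[x^\perp]$ fix $x$. Conversely, let $\tau\in H$ fix $x$. It sends a reduced word for $x$ to another one with the same image. As in the previous proof, some $\tau'\in H[x]$ does the same, and then $\tau'^{-1}\tau\in H[x^\perp]$. This proves the first part of 1, and the second part follows from the definitions.

Suppose that $x=f_{p+1}\cdots f_{p+k}$. The group $\langle\sigma_{p+1},\dots,\sigma_{p+k-1}\rangle$ fixes the reduced word $(x^{-1}f_1x,\dots,x^{-1}f_px,f_{p+k+1},\dots,f_n)$ for $x^\perp$, and it is transitive on $\Red_R(x)$. Since $\Br[x]$ acts freely on $\Red_R(x)$, the two groups coincide. Moreover, $\Br[\eta\star x]=\eta\Br[x]\eta^{-1}$ for every braid $\eta$. Taking $x=f_if_{i+1}$ and $\eta=\sigma_{j-1}\cdots\sigma_{i+1}$, we obtain $\Br[f_if_j]=\langle\sigma_{ij}\rangle$. Now 2 follows from Lemma \ref{lemma-easy}.

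For 3, choose $\eta$ with $\eta\star f_a=r_a$ for $a\leq k$. Then $\Br[x]=\eta\Br_k\eta^{-1}$ and $\Br[r_ar_b]=\eta\langle\sigma_{ab}\rangle\eta^{-1}$. For $\tau\in\Br_k$, the braid $\eta\tau\eta^{-1}$ sends $(r_1,\dots,r_k)$ to $\tau^{-1}\cdot(r_1,\dots,r_k)$. So it lies in $H$ exactly when $\tau$ fixes $(\pi(r_1),\dots,\pi(r_k))$ in the Hurwitz action. We conclude by applying Theorem \ref{thm-main} to $(W_{\pi(x)},S_{\pi(x)})$.
\end{proof}

\section{Two relations on the noncrossing partition poset}
\label{sect-rel}
Let $u\leq v$ in $[1,h]_T$. We write $u\sqsubseteq v$ if $u$ is a face of $v$. We write $u\ll v$ if every element of $S_v$ occurs in the reduced $S_v$-words for $u$. Both relations are reflexive. We define the \emph{weight} of $u$ as
\[\wt(u):=\sum_{s\in S_u}(n+1)^{\ell(s)}.\]

\subsection{Cover relations}
\begin{lemma}
\label{lemma-basic}
Let $u<v$ in $[1,h]_T$.
\begin{enumerate}
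\item We have $W_v\subseteq\langle\supp(v)\rangle$. Hence $\supp(u)\subseteq\supp(v)$, and equality holds if $u\ll v$.
\item If $u\sqsubseteq v$, then $\wt(u)<\wt(v)$. If $u\ll v$, then $\wt(u)>\wt(v)$.
\item If $v$ covers $u$, exactly one of $u\sqsubseteq v$ and $u\ll v$ holds. The former holds if and only if $\ell(u)<\ell(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lemma-dyer} gives $S_v\subseteq\langle\supp(v)\rangle$, and also $S_v\subseteq\langle\supp(u)\rangle$ if $u\ll v$. This proves 1.

The first part of 2 is clear. Suppose $u\ll v$. Each $s\in S_v\setminus S_u$ occurs in a reduced $S_v$-word for some $t\in S_u$. Then $t\notin S_v$, and $\ell(s)<\ell(t)$ by Lemma \ref{lemma-dyer}. Since $S_v\setminus S_u$ has between $1$ and $n$ elements, their total contribution to $\wt(v)$ is smaller than the contribution to $\wt(u)$ of a longest element of $S_u\setminus S_v$.

For 3, write $v=ut$ and work in $(W_v,S_v)$. If $u\not\ll v$, then $u$ lies in a proper standard parabolic subgroup. This subgroup cannot contain $t$, so $t$ is not an inversion of $u$ and $\ell(u)<\ell(v)$. If $\ell(u)<\ell(v)$, then $t$ is an inversion of $v$, so $u$ is obtained by deleting a letter from a simple word for $v$, and $u\sqsubseteq v$. Finally, a proper face $u$ of $v$ satisfies $u\not\ll v$.
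\end{proof}

\begin{lemma}
\label{lemma-cover}
Suppose that $v$ covers $u$ in $[1,h]_T$. At least one of $u\sqsubseteq v$ and $v^\perp\sqsubseteq u^\perp$ holds. Both hold if and only if $uv^\perp$ is standard.
\end{lemma}
\begin{proof}
Write $v=ut$ and $w=v^\perp$, so that $h=utw$ and $u^\perp=tw$. Let $\beta$ be the positive root of $t$. By Lemma \ref{lemma-basic}, the first relation says that $u\beta$ is positive, and the second says that $w^{-1}\beta$ is positive.

The element $uw$ has rank $n-1$ and lies above $u$ and $w$. If it is standard, then $u$ and $w$ lie in a proper standard parabolic subgroup, which cannot contain $t$. So both roots are positive.

Conversely, suppose that the two roots have the same sign. Since $h(w^{-1}\beta)=-u\beta$, the reflection $w^{-1}tw$ is an inversion of $h$. Hence $uw=h\cdot w^{-1}tw$ is standard. In particular, the two roots cannot both be negative.
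\end{proof}

\subsection{Supports and complements}
\begin{prop}
\label{prop-support}
Let $u\in[1,h]_T$ and $\supp(u)\subseteq J\subseteq S$. Then $u\leq h_J$, and $u^{-1}h_J$ is the face of $u^\perp$ with generators $S_{u^\perp}\cap\langle J\rangle$. In particular,
\[|S_{u^\perp}\cap\langle J\rangle|=|J|-\rk(u).\]
\end{prop}
\begin{proof}
We prove $u\leq h_{\supp(u)}$ by induction on $n$. Let $v\in[u,h]_T$ be maximal subject to $\supp(v)=\supp(u)$. If $v=h$, we are done. Otherwise, deleting a letter from a simple word for $v^\perp$ gives the complement of a cover $v'$ of $v$. By maximality and Lemma \ref{lemma-basic} we have $v\sqsubseteq v'$. Lemma \ref{lemma-cover} then shows that $v$, and hence $u$, lies below a standard element of rank $n-1$, and the induction hypothesis applies. Thus $u\leq h_{\supp(u)}\leq h_J$.

Let $w$ be the face of $u^\perp$ with generators $S_{u^\perp}\cap\langle J\rangle$. The element $u^{-1}h_J$ lies below $u^\perp$ and in $\langle J\rangle$. By Lemma \ref{lemma-dyer}, its reduced $S_{u^\perp}$-words only use generators of $w$. Applying the first part to $u^\perp$ in place of $h$, we get $u^{-1}h_J\leq w$. On the other hand, $uw$ lies in $[1,h]_T\cap\langle J\rangle$, so $uw\leq h_J$ and $\rk(w)\leq|J|-\rk(u)$. Hence $u^{-1}h_J=w$.
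\end{proof}

Applying this to $v$ in place of $h$ gives:

\begin{cor}
\label{cor-factor}
If $u\leq v$ in $[1,h]_T$, there is $w$ with $u\ll w\sqsubseteq v$.
\end{cor}

We put $D(u):=S_{u^\perp}\cap\langle\supp(u)\rangle$. By Proposition \ref{prop-support}, this set has $|\supp(u)|-\rk(u)$ elements, and it is empty exactly when $u$ is standard.

\begin{prop}
\label{prop-down}
A cover $v$ of $u$ satisfies $u\ll v$ if and only if $v^\perp$ is the face of $u^\perp$ obtained by deleting an element $s\in D(u)$. In this case $D(v)=D(u)\setminus\{s\}$.
\end{prop}
\begin{proof}
If $u\ll v$, then $v^\perp\sqsubseteq u^\perp$ by Lemma \ref{lemma-cover}, and $\supp(v)=\supp(u)$. So $D(v)=D(u)\cap S_{v^\perp}$ has one element fewer than $D(u)$, and the deleted generator belongs to $D(u)$.

Conversely, suppose that $v^\perp$ is obtained by deleting $s\in D(u)$, and that $u\sqsubseteq v$. By Lemma \ref{lemma-cover}, a proper standard parabolic subgroup contains $u$ and $v^\perp$. It then contains $s$ and $S_{v^\perp}$, hence $u^\perp$, hence $h$. This is impossible, so $u\ll v$.
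\end{proof}

\begin{cor}
\label{cor-order}
Let $u\in[1,h]_T$ and $J=\supp(u)$.
\begin{enumerate}
\item There is a simple word for $u^\perp$ in which the elements of $D(u)$ come first.
\item Each element of $S_{u^\perp}\setminus D(u)$ lies in $\langle J\cup\{s\}\rangle$ for some $s\in S$.
\end{enumerate}
\end{cor}
\begin{proof}
Delete the elements of $D(u)$ from $u^\perp$ one at a time. By Proposition \ref{prop-down}, we reach the complement of an element with support $J$ and rank $|J|$, which must be $h_J$. So in the product $u^\perp=(u^{-1}h_J)\,h_J^\perp$ the two factors are the faces with generators $D(u)$ and $S_{u^\perp}\setminus D(u)$. This proves 1.

By Proposition \ref{prop-support}, for each $s\in S\setminus J$ exactly one element of $S_{u^\perp}$ lies in $\langle J\cup\{s\}\rangle$ and not in $\langle J\rangle$. These $n-|J|$ elements are distinct, so they exhaust $S_{u^\perp}\setminus D(u)$.
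\end{proof}

\section{The case of rank three}
\label{sect-three}
Throughout Section \ref{sect-three} we assume $n=3$, and we write $\cA$ for the set of elements of rank one in $[1,g]_R$. Our goal is the following.

\begin{prop}
\label{prop-three}
If $n=3$, then $H=G$.
\end{prop}

We call $r\in\cA$ \emph{elliptic} if $\pi(r^\perp)$ has finite order. The main step is to show that, for irreducible $W$, each elliptic element is $G$-equivalent to a term of one explicit sequence.

\subsection{Helices}
A \emph{helix} is a sequence $(r_k)_{k\in\Z}$ in $\cA$, up to shifting the indices, such that $r_{k+2}r_{k+1}r_k=g$ for all $k$. Each basis extends to a unique helix. We have $r_{k+3}=gr_kg^{-1}$, and we divide the terms into three \emph{classes} according to $k$ modulo $3$.

Let $(a,b,c)$ be a basis. The \emph{flip} of its helix at the class of $b$ is the helix of $(aba^{-1},a,c)$, which is also the helix of $(a,c,c^{-1}bc)$. A flip keeps two classes and replaces the third, and flipping at the new class undoes it. Each elementary Hurwitz move changes the helix by a flip, so any two helices are related by flips.

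\begin{lemma}
\label{lemma-bowditch}
Any two elliptic elements are joined by a finite sequence of elliptic elements in which consecutive terms belong to a common helix.
\end{lemma}
\begin{proof}
For $r\in\cA$, put $\lambda(r):=|(\beta,\beta')|$, where $\beta,\beta'$ are the roots of a reduced word for $\pi(r^\perp)$. The trace of $\pi(r^\perp)$ in the geometric representation is $\lambda(r)^2-1$, so $\lambda$ is well defined and constant on classes. The product of two distinct reflections has finite order if and only if their roots satisfy $|(\beta,\beta')|<2$ (see \cite[Theorem 4.4]{Dye90}). So $r$ is elliptic if and only if $\lambda(r)<2$.

Let $(a,b,c)$ be a basis whose image has roots $\beta_1,\beta_2,\beta_3$, and let $b'=aba^{-1}$. Then $\lambda(a)=|(\beta_2,\beta_3)|$ and $\lambda(c)=|(\beta_1,\beta_2)|$. From $b'^\perp=ac$ and $b^\perp=(b^{-1}ab)c$ we get
\[\lambda(b')=|(\beta_1,\beta_3)|,\qquad\lambda(b)=|(\beta_1,\beta_3)-(\beta_1,\beta_2)(\beta_2,\beta_3)|.\]
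Hence every flip satisfies
\begin{equation}
\label{eqn-flip}
\lambda(b)+\lambda(b')\geq\lambda(a)\lambda(c).
\end{equation}

Take a shortest sequence of flips from a helix containing the first elliptic element to a helix containing the second. It is enough to show that each of these flips keeps an elliptic class. Suppose that one of them keeps two classes with values $p,q\geq2$. By \eqref{eqn-flip}, one of the two exchanged classes has value $z\geq pq/2\geq\max(p,q)$. After reversing the sequence if necessary, we may assume that it is the new one.

The next flip, if there is one, does not undo the previous flip. So it keeps $z$ and, say, $p$, and it replaces $q$ by a value $q'\geq pz-q\geq pz/2$. We are now in the same situation as before, with $(p,z,q')$ in place of $(p,q,z)$. By induction, all three values on the last helix are at least $2$, although that helix contains an elliptic element.
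\end{proof}

\subsection{The helix of the periodic word}
Extend $f_k$ and $s_k$ to all $k\in\Z$ with period $3$. Define $p_k\in F_3$ by $p_0=1$ and $p_k=p_{k-1}f_k$, and put
\[e_k:=p_kp_{k-1}^{-1}=p_{k-1}f_kp_{k-1}^{-1},\qquad t_k:=\pi(e_k).\]
Since $p_{k+3}=gp_k$, the sequence $(e_k)$ is a helix. Up to conjugation by $\pi(p_k)$, the sequence $t_{k+1},t_{k+2},\dots$ is the reflection sequence of $s_{k+1}s_{k+2}\cdots$.

The complements of $e_1,e_2,e_3$ are $f_2f_3,\,f_1f_3,\,f_1f_2$, and $e_{k+3}=ge_kg^{-1}$ has the same stabilizer as $e_k$. So Lemma \ref{lemma-local} gives
\begin{equation}
\label{eqn-stab}
\{\tau\in H\mid\tau\star e_k=e_k\}\subseteq G\qquad\text{for all }k\in\Z.
\end{equation}
We say that $r\in\cA$ \emph{precedes} $r'\in\cA$ if $r\leq gr'^{-1}$. This means that $r,r'$ are the last two entries of a basis, and it implies $\pi(r)\neq\pi(r')$.

\begin{lemma}
\label{lemma-helix}
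Let $k<l$, and suppose that $s_{k+1}\cdots s_l$ is a reduced $S$-word. If $r$ precedes $e_k$ and $\pi(r)=t_l$, then $r\in G\star e_l$.
\end{lemma}
\begin{proof}
We use induction on $l-k$. Put $y:=ge_k^{-1}=p_kf_{k+1}f_{k+2}p_k^{-1}$, and define elements of $\cA$ below $y$ by
\begin{equation}
\label{eqn-line}
a_1=e_{k+1},\qquad a_{i+1}a_i=y.
\end{equation}
Thus $a_{i+1}$ precedes $a_i$. Up to conjugation by $\pi(p_k)$, the group $W_{\pi(y)}$ is $\langle s_{k+1},s_{k+2}\rangle$, and $\pi(a_1),\pi(a_2),\dots$ is the reflection sequence of the alternating word $s_{k+1}s_{k+2}s_{k+1}\cdots$.

Under the same conjugation, the terms of $t_{k+1},\dots,t_l$ that lie in $W_{\pi(y)}$ form the reflection sequence of a reduced word in these two letters. The first such term is $t_{k+1}=\pi(a_1)$, and the last is $t_l=\pi(r)$. So there are indices
\[k+1=l_1<l_2<\dots<l_q=l\qquad\text{with}\qquad t_{l_i}=\pi(a_i).\]

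We claim that $a_i\in G\star e_{l_i}$ for all $i\leq q$. This is clear for $i=1$. If $i<q$ and $a_i=\tau\star e_{l_i}$ with $\tau\in G$, then $\tau^{-1}\star a_{i+1}$ precedes $e_{l_i}$ and has image $t_{l_{i+1}}$. As $l_{i+1}-l_i<l-k$, the induction hypothesis gives the claim for $i+1$.

Finally, $r$ and $a_q$ lie below $y$ and have the same image. By Lemma \ref{lemma-lift} they lie in one orbit of $H[y]$, which fixes $e_k$ and is therefore contained in $G$.
\end{proof}

Let $\cE$ be the union of the orbits $G\star e_k$. It is invariant under $G$ and under conjugation by $g$.

\begin{lemma}
\label{lemma-irreducible}
Suppose that $W$ is irreducible.
\begin{enumerate}
\item If $r$ is elliptic, then $\pi(r)=t_l$ for some $l$.
\item If $r$ precedes $e_k$ and $\pi(r)=t_l$ for some $l$, then $r\in\cE$.
\item If $t_k=t_l$, then $e_l\in G\star e_k$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof when $W$ is finite]
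Two of the three generators commute, so the periodic word splits into alternating blocks: the commuting pair, and the remaining letter. By a theorem of Steinberg \cite[Ch.~V, \S6, Exercise 2]{Bou68}, any $|T|$ consecutive letters that start at the beginning of a block form a reduced $S$-word for the longest element. The corresponding $t_l$ therefore list all of $T$, which proves 1. Since a block begins at $k$ or at $k+1$, we also have:
\begin{itemize}
\item[$(*)$] If $t\in T\setminus\{t_k\}$ and $l>k$ is minimal with $t_l=t$, then $s_{k+1}\cdots s_l$ is reduced.
\end{itemize}
Together with Lemma \ref{lemma-helix}, this proves 2.

For 3, fix $k$, define $y$ and $a_i$ as in \eqref{eqn-line}, and let $m$ be the order of $\pi(y)$. Let $l>k$ be minimal with $t_l=\pi(a_m)$. By $(*)$ and Lemma \ref{lemma-helix}, we have $a_m=\tau\star e_l$ with $\tau\in G$. Now $\tau^{-1}\star a_{m+1}$ precedes $e_l$, and its image is $\pi(a_1)=t_{k+1}$. In the same way we get $a_{m+1}\in G\star e_{l'}$, where $l'>l$ is minimal with $t_{l'}=t_{k+1}$. On the other hand, $a_{m+1}\in H[y]\star a_1\subseteq G\star e_{k+1}$. Thus $e_{l'}\in G\star e_{k+1}$. Since $t_{k+1},\dots,t_l$ are distinct, $l'$ is the first index after $k+1$ at which $t_{k+1}$ reappears. As $k$ was arbitrary, 3 follows.
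\end{proof}

\begin{proof}[Proof when $W$ is infinite]
In an infinite irreducible Coxeter group, all powers of the word $s_1\cdots s_n$ are reduced \cite{Spe09}. So the $t_k$ are distinct, and 3 is trivial.

In 2 we have $l\neq k$, and the case $l>k$ is Lemma \ref{lemma-helix}. Suppose $l<k$, and use Lemma \ref{lemma-lift} to choose $\tau\in H$ with $\tau\star r=e_l$. From $e_k\leq r^{-1}g$, conjugating by $g$, we see that $e_{k+3}$ precedes $r$. So $\tau\star e_{k+3}$ precedes $e_l$, and Lemma \ref{lemma-helix} gives $\tau\star e_{k+3}\in G\star e_{k+3}$. By \eqref{eqn-stab} we have $\tau\in G$, and so $r\in\cE$.

It remains to prove 1; for wild quivers, compare \cite{Str91}. Write $h=tw$ with $t=\pi(r)$, let $m<\infty$ be the order of $w$, and let $\beta$ be the positive root of $t$. Suppose that the roots $h^k\beta$, $k\in\Z$, are not all positive. Then two consecutive ones have opposite signs, so some $h^kth^{-k}$ is an inversion of $h^{-1}$, that is, one of $t_1,t_2,t_3$. In this case $t$ is one of the $t_l$.

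Suppose instead that all the $h^k\beta$ are positive. Let $\hgt$ denote the sum of the coordinates in the basis of simple roots, and consider the $w$-invariant linear form
\[\psi(v):=\sum_{i=0}^{m-1}\hgt(w^iv).\]
Each $w^i$ has finitely many inversions, so $\psi$ is positive on all but finitely many positive roots. We have $\psi(h^{-1}v)=\psi(tv)=\psi(v)-(\beta,v)\psi(\beta)$. Therefore the numbers $b_k:=\psi(h^k\beta)$ satisfy
\[b_k-b_{k-1}=(\beta,h^k\beta)\,b_0.\]
The right-hand side is an even function of $k$, so $b_k+b_{-k-1}$ does not depend on $k$. Taking $k=0$ in the displayed equation gives $b_{-1}=-b_0$. Hence $b_k+b_{-k-1}=0$ for all $k$, and $b_k\leq0$ for infinitely many $k$.

It follows that $h^p\beta=\beta$ for some $p>0$. Then $h^p$ commutes with $t$ and $w$, so it permutes the set $\Red_T(w)$, which has $m$ elements by Theorem \ref{thm-wegener}. Thus some $h^q$ with $q>0$ commutes with all entries of a reduced word for $h$. These entries generate $W$, so $t_{1+3q}=h^qt_1h^{-q}=t_1$, a contradiction.
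\end{proof}

\subsection{Proof of Proposition \ref{prop-three}}
\begin{proof}
Suppose first that $W$ is reducible. The Hurwitz action of $\delta=\sigma_2\sigma_1$ sends $(s_1,s_2,s_3)$ to a simultaneous conjugate of $(s_2,s_3,s_1)$, and conjugation by $\delta$ sends $\sigma_{23},\sigma_{12},\sigma_{13}$ to $\sigma_{12},\sigma_{13},\sigma_{23}$. So the statement is invariant under cyclic permutations of the generators, and we may assume that $s_3$ is central. Then $s_3$ is not conjugate to $s_1$ or $s_2$, so the permutation underlying any element of $H$ fixes $3$. The braids with this property form the group $\langle\sigma_{13}^2,\sigma_{23}^2\rangle\rtimes\langle\sigma_1\rangle$ (see \cite[Chapter 1]{Bir74}). Both the first factor and $H\cap\langle\sigma_1\rangle$ are contained in $G$, so $H=G$.

Now let $W$ be irreducible. If all the $m_{ij}$ are infinite, we use Theorem \ref{thm-bessis}. Otherwise some $e_j$ is elliptic.

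Suppose that $r\in\cE$ and that $r'$ is an elliptic element in a common helix with $r$. After conjugating $r'$ by a power of $g$, either $r'=r$ or $r'$ precedes $r$. After applying an element of $G$, we may also assume $r=e_k$. Parts 1 and 2 of Lemma \ref{lemma-irreducible} then give $r'\in\cE$. By Lemma \ref{lemma-bowditch}, it follows that $\cE$ contains all elliptic elements.

Let $\tau\in H$. Then $\tau\star e_j$ is elliptic, so it lies in $G\star e_l$ for some $l$, and $t_l=t_j$. By part 3 of Lemma \ref{lemma-irreducible} we have $\tau\star e_j\in G\star e_j$, and \eqref{eqn-stab} yields $\tau\in G$.
\end{proof}

\section{Arbitrary rank}
\label{sect-main}
\subsection{Lowering paths}
In this Subsection we assume that $n\geq4$, and that Theorem \ref{thm-main} holds in all smaller ranks. So part 3 of Lemma \ref{lemma-local} applies to every $x\neq g$.

Let $\cX$ be the graph whose vertices are the elements of $[1,g]_R$ of rank $1$, $2$ or $3$, with an edge between $x<y$ whenever $\pi(x)\sqsubseteq\pi(y)$ or $\pi(x)\ll\pi(y)$. We put $\wt(x):=\wt(\pi(x))$. The group $H$ acts on $\cX$, preserving weights and standard vertices. By Lemma \ref{lemma-basic}, adjacent vertices have different weights. The neighbors of $x$ of smaller weight are the $y<x$ with $\pi(y)\sqsubseteq\pi(x)$ and the $y>x$ with $\pi(x)\ll\pi(y)$. We call them the \emph{lower neighbors} of $x$.

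\begin{lemma}
\label{lemma-connected}
Two vertices $x<z$ are joined by a path whose vertices other than $x$ have weight at most $\wt(z)$. The graph $\cX$ is connected.
\end{lemma}
\begin{proof}
By Corollary \ref{cor-factor} and Lemma \ref{lemma-lift}, there is $y$ with $x\leq y\leq z$ and $\pi(x)\ll\pi(y)\sqsubseteq\pi(z)$. This gives the path.

Every vertex lies above the first entry of some basis. An elementary Hurwitz move preserves either the first entry or the product of the first two. Since the Hurwitz action on bases is transitive, $\cX$ is connected.
\end{proof}

For a vertex $x$, let $\cX_x$ be the subgraph induced on the vertices that are standard or have weight less than $\wt(x)$. It is $H$-invariant.

\begin{prop}
\label{prop-link}
If $x$ is not standard, then all its lower neighbors lie in one component of $\cX_x$.
\end{prop}
\begin{proof}
Put $u=\pi(x)$. We distinguish three cases.

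\emph{Rank three.} Let $(r_1,r_2,r_3)$ be a simple word for $x$. The six vertices $r_a$ and $r_ar_b$, with $a<b$, form a cycle in $\cX_x$. Let $C$ be its component. Each group $H[r_ar_b]$ fixes a vertex of $C$, so it preserves $C$. By Lemma \ref{lemma-local}, the group $H[x]$ preserves $C$. By Lemma \ref{lemma-lift}, every lower neighbor of $x$ is an $H[x]$-translate of one of the six vertices.

\emph{Rank two.} There are lower neighbors of rank one. There are also lower neighbors of rank three, by Proposition \ref{prop-down} and Lemma \ref{lemma-lift}, since $D(u)\neq\emptyset$. By Lemma \ref{lemma-connected}, each neighbor of the first kind is joined in $\cX_x$ to each neighbor of the second kind.

\emph{Rank one.} Put $J=\supp(u)$ and $d=|D(u)|=|J|-1\geq1$. By Corollary \ref{cor-order} and Lemma \ref{lemma-lift}, we can choose a simple word $(r_1,\dots,r_{n-1})$ for $x^\perp$ whose first $d$ entries project to $D(u)$. Let $\Delta=\{1,\dots,d\}$. For $I\subseteq\Delta$, define $y_I\geq x$ by requiring that $y_I^\perp$ is the product of this word with the entries indexed by $I$ deleted. In particular, $y_\Delta=xr_1\cdots r_d$.

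By Proposition \ref{prop-down}, we have $\pi(y_I)\ll\pi(y_{I\cup\{i\}})$ for $i\in\Delta\setminus I$. So the vertices $y_I$ with $|I|\in\{1,2\}$ have smaller weight than $x=y_\emptyset$, and they lie in one component $C$ of $\cX_x$.

We claim that each group $H[r_ar_b]$ with $a<b$ fixes a vertex of $C$. If some $i\in\Delta$ is different from $a$ and $b$, then $r_ar_b\leq y_{\{i\}}^\perp$, so $H[r_ar_b]$ fixes $y_{\{i\}}$. Otherwise $\Delta\subseteq\{a,b\}$, and we consider the vertex $z:=xr_ar_b$. It has rank three, it is fixed by $H[r_ar_b]$, and it lies above $y_\Delta\in C$. By Corollary \ref{cor-order},
\[|\supp(\pi(z))|\leq|J|+(2-d)=3.\]
So $z$ is standard by Proposition \ref{prop-support}, and it belongs to $\cX_x$. As $\pi(y_\Delta)=h_J$ is a face of $\pi(z)$, we get $z\in C$. This proves the claim.

By Lemma \ref{lemma-local}, the group $H[x^\perp]$ preserves $C$. If $y$ is a lower neighbor of $x$ of rank two, then $\pi(y)=\pi(y_{\{i\}})$ for some $i\in\Delta$ by Proposition \ref{prop-down}. Both $y^\perp$ and $y_{\{i\}}^\perp$ lie below $x^\perp$, so by Lemma \ref{lemma-lift} they lie in one $H[x^\perp]$-orbit. Hence $y\in C$.

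Finally, let $z$ be a lower neighbor of rank three. Applying Proposition \ref{prop-down} to $\pi(z)$ in place of $h$, we find $v\leq\pi(z)$ of rank two with $u\ll v$. Part 1 of Lemma \ref{lemma-basic}, applied in $W_{\pi(z)}$, shows that $v\ll\pi(z)$. A lift of $v$ between $x$ and $z$ is thus a lower neighbor of $x$ adjacent to $z$, and so $z\in C$.
\end{proof}

\begin{cor}
\label{cor-standard}
The subgraph of $\cX$ induced on the standard vertices is connected.
\end{cor}
\begin{proof}
If $y$ is standard, then so are its lower neighbors. Indeed, a face of $h_J$ is standard, and $h_J\ll v$ forces $\supp(v)=J$ and hence $v=h_J$.

Join two standard vertices by a path in $\cX$. Suppose that the path has non-standard vertices, and let $x$ be one of greatest weight among them. The two vertices next to $x$ on the path are lower neighbors of $x$: this follows from maximality if they are not standard, and from the previous paragraph if they are. By Proposition \ref{prop-link}, we can bypass this occurrence of $x$ through $\cX_x$. This decreases either the greatest weight of a non-standard vertex on the path, or the number of times it is attained. So the process terminates.
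\end{proof}

\subsection{Proof of the main results}
\begin{teo}
\label{thm-main}
For every Coxeter system of finite rank and every ordering of its simple reflections, $H=G$.
\end{teo}
\begin{proof}
We know that $G\subseteq H$. We prove the other inclusion by induction on $n$. The case $n\leq2$ follows from Lemma \ref{lemma-easy}, and the case $n=3$ is Proposition \ref{prop-three}. Let $n\geq4$.

For $I\subseteq\{1,\dots,n\}$ with $1\leq|I|\leq3$, let $f_I$ be the product of the $f_i$ with $i\in I$, in increasing order. We first show that the stabilizer $H[f_I]\,H[f_I^\perp]$ of $f_I$ is contained in $G$. Lemma \ref{lemma-local} gives $H[f_I]\subseteq G$. For $i\in I$ we have $H[f_I^\perp]\subseteq H[f_i^\perp]$. Now $f_i^\perp$ has the reduced word $(r_a)_{a\neq i}$, where
\[r_a:=f_i^{-1}f_{\{i,a\}}=\begin{cases}f_i^{-1}f_af_i&\text{if }a<i,\\ f_a&\text{if }a>i.\end{cases}\]
This word is simple, by Proposition \ref{prop-support} with $u=s_i$ and $J=\{s_i,s_a\}$. So $H[f_i^\perp]$ is generated by the groups $H[r_ar_b]$ with $a<b$. Since $f_ir_ar_b=f_{\{i,a,b\}}$, each of them is contained in $H[f_{\{i,a,b\}}]\subseteq G$.

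Let $y$ be a standard vertex adjacent to $f_I$, and let $f_{I'}$ have the same image as $y$. The chains $\{f_I,y\}$ and $\{f_I,f_{I'}\}$ have the same image. By Lemma \ref{lemma-lift}, an element of the stabilizer of $f_I$ in $H$ sends $f_{I'}$ to $y$, so $y\in G\star f_{I'}$. By Corollary \ref{cor-standard}, every standard vertex therefore lies in one of the orbits $G\star f_I$.

Let $\tau\in H$. The vertex $\tau\star f_1$ has image $s_1$, so it lies in $G\star f_1$. As the stabilizer of $f_1$ in $H$ is contained in $G$, we conclude that $\tau\in G$.
\end{proof}

\begin{teo}
\label{thm-model}
Two elements, or two chains, of $[1,g]_R$ have the same image in $W$ if and only if they lie in the same $G$-orbit. In particular, $\pi$ induces a poset isomorphism $[1,g]_R/G\to[1,h]_T$, where one orbit is below another if this holds for some representatives.
\end{teo}
\begin{proof}
By Lemma \ref{lemma-lift}, every chain of $[1,h]_T$ lifts, and its lifts form one $H$-orbit. Now use Theorem \ref{thm-main}.
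\end{proof}

Following \cite{Res24}, we call $(W,(s_1,\dots,s_n))$ \emph{well-stabilized} if $H$ is also the stabilizer of the corresponding tuple of generators of the Artin group.

\begin{teo}
\label{thm-universal}
If elements $g_1,\dots,g_n$ of a group satisfy the braid relations of $(W,S)$, then $H$ fixes $(g_1,\dots,g_n)$. Hence the Hurwitz orbit of this tuple is an equivariant quotient of $\Red_T(h)$. Moreover, $(W,(s_1,\dots,s_n))$ is always well-stabilized.
\end{teo}
\begin{proof}
The group $G=H$ fixes the tuple by Lemma \ref{lemma-easy}. For the generators of the Artin group, the stabilizer is also contained in $H$, because the Artin group projects onto $W$.
\end{proof}

\subsection{Applications}
Consider the $2$-complex with vertex set $\Red_T(h)$ and an edge from $\mathbf t$ to $\sigma_i\cdot\mathbf t$ for each vertex $\mathbf t$ and each $i$. Attach a $2$-cell along each defining relation of $\Br_n$ at each vertex, and one along each finite orbit of each $\sigma_i$.

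\begin{cor}
\label{cor-relations}
This complex is simply connected. In other words, every relation between Hurwitz moves on $\Red_T(h)$ follows from the braid relations and from the relations that hold in rank two.
\end{cor}
\begin{proof}
Without the cells of the second kind, the complex is the covering of the presentation complex of $\Br_n$ with fundamental group $H$. A generator $\sigma_{ij}^{m_{ij}}$ is represented by a loop that follows a path, runs around a finite orbit of $\sigma_i$, and returns along the same path.
\end{proof}

Let $\Lambda$ be a finite-dimensional hereditary algebra with $n$ simple modules. The group $\Br_n$ acts transitively by mutations on the isomorphism classes of complete exceptional sequences of $\Lambda$-modules \cite{CB93,Rin94}. Order the simple modules so that they form an exceptional sequence, and let $(W,S)$ be the Weyl group of $\Lambda$ with the corresponding ordering. If $\Lambda$ is the path algebra of an acyclic quiver, then $m_{ij}$ is $2$, $3$ or $\infty$ according as $i$ and $j$ are joined by no arrow, one arrow or several. Sending a module to the reflection in its dimension vector is a bijection from complete exceptional sequences to $\Red_T(h)$ that turns mutations into Hurwitz moves \cite[Proposition 4.6]{HK16}. We normalize the action accordingly.

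\begin{cor}
\label{cor-exceptional}
The complete exceptional sequences of $\Lambda$ form the $\Br_n$-set $\Br_n/G$. The exceptional $\Lambda$-modules correspond bijectively to the $G$-orbits of noncrossing loops around one puncture.
\end{cor}
\begin{proof}
The first statement is Theorem \ref{thm-main}. By the same result of \cite{HK16}, exceptional modules correspond to the reflections below $h$, so the second follows from Theorem \ref{thm-model}.
\end{proof}

That the real Schur roots of an acyclic quiver are those given by simple curves was conjectured in \cite{LL17} and proved in \cite{FT18,Ngu21}. Corollary \ref{cor-exceptional} says when two noncrossing loops give the same root.

\begin{cor}
\label{cor-subgroups}
Choose any exponents $m_{ij}\in\{2,3,\dots\}\cup\{\infty\}$ for $i<j$. Let $G\subseteq\Br_n$ be generated by the $\sigma_{ij}^{m_{ij}}$ with $m_{ij}\neq\infty$, and let $W$ be the Coxeter group with these labels.
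\begin{enumerate}
\item Membership in $G$ is decidable, and $G$ is an intersection of subgroups of finite index.
\item The index of $G$ is finite if and only if $W$ is finite. If $W$ is finite and irreducible, with Coxeter number $\kappa$, the index is $n!\,\kappa^n/|W|$.
\end{enumerate}
\end{cor}
\begin{proof}
A braid lies in $G$ if and only if it fixes $(s_1,\dots,s_n)$, and the word problem in $W$ is solvable. Being finitely generated and linear, $W$ is also residually finite. So a braid outside $G$ moves the image of $(s_1,\dots,s_n)$ in some finite quotient of $W$. The stabilizer of that image contains $G$ and has finite index. This proves 1.

The index of $G$ is $|\Red_T(h)|$, which is finite if $W$ is finite; for its value in the irreducible case see \cite{CD22}. If $\Red_T(h)$ is finite, some positive power of $h$ acts trivially on it by conjugation, and is therefore central. This is impossible if $W$ has an infinite irreducible component, since there the reflection sequence of the periodic word has no repetitions \cite{Spe09}.
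\end{proof}

\begin{oss}
Theorem \ref{thm-main} gives generators of $H$, but no relations. When all the $m_{ij}$ are at least $3$, L\"onne proved that $G$ is a right-angled Artin group \cite{Lon09}. We do not know whether $H$ is finitely presented for every Coxeter system.
\end{oss}

\end{document}
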